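\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cor}{\mathcal{K}}
\newcommand{\usc}{u_\text{sc}}
\newcommand{\uin}{u_\text{in}}
\DeclareMathOperator{\Supp}{supp}

\title{A Short Proof That Split Corners Radiate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruff and Xiao proved that a planar source with an admissible $2$-sector corner radiates in any bounded inhomogeneous background. We give a short proof of their theorem. The equation is tested against the rational function $(z+t)^{-3}$, whose pole lies outside the corner, and the conclusion follows from a rescaling and dominated convergence. No complex geometrical optics solutions or remainder estimates are needed, and the source may approach its limits at the tip arbitrarily slowly. Higher powers of the same function give the corresponding results for penetrable media, for incident waves vanishing to any order.
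\end{abstract}

\section{Introduction}
A source or a penetrable medium can be invisible in the far field at a fixed wavenumber. A corner in its support usually prevents this, and that is why polygonal shapes can often be identified from one measurement.

For media, this principle is due to Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS14}, and more general corners were treated in \cite{PSV17,EH18}. For sources, Ikehata \cite{Ike99} recovered the convex hull of a polygonal support, and Bl{\aa}sten \cite{Bla18} showed that convex and nonconvex corners radiate. Inhomogeneous backgrounds were studied in \cite{HL20}, using singular expansions in weighted H\"older spaces. Free boundary methods reach rougher geometries; see \cite{CV23,SS21,SS25}.

Recently, Ruff and Xiao \cite{RX26} introduced split corners, at which the source may have a different limit in each of several adjacent sectors. Their main theorem says that admissible corners with two sectors radiate, even when the background is only bounded and measurable. Their proof relies on the complex geometrical optics (CGO) solutions constructed in \cite{Xia22}, on $L^p$ and $W^{1,p}$ bounds for the CGO remainders, and on asymptotic estimates for volume and boundary integrals.

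We prove the theorem by a direct computation. A non-radiating field is continuous and vanishes at the tip, so the background term can be moved into the source without changing the limits there. After a cutoff, the new source $g$ is the Laplacian of a compactly supported function. It is therefore orthogonal to $(z+t)^{-3}$ whenever the pole $-t$ lies outside the sector. Rescaling turns this into the orthogonality of $g(tz)$ to the fixed integrable function $(z+1)^{-3}$. As $t\to0$, we obtain exactly the relation that admissibility forbids.

The closest earlier argument is Bl{\aa}sten's \cite{Bla18}, from which we take the idea of absorbing the zeroth-order term and using harmonic test functions. That argument uses $\exp(-\sqrt{sz})$ and could also be adapted to split corners. It requires excising the branch point at the tip, trace estimates on shrinking arcs, a contour integral for the leading term, and separate bounds for the H\"older remainder, the tail and the outer boundary. With the rational test function none of these steps is needed: it is smooth at the tip, and its radial integral has a rational antiderivative. In contrast to blow-up proofs such as \cite{SS25}, only the right-hand side is rescaled, so we need no growth estimate, compactness argument or monotonicity formula for the field.

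Test functions of this kind are classical elsewhere. Integrable rational functions with exterior poles appear in the approximation theorem of Bers \cite{Ber65}, and orthogonality to integrable holomorphic functions defines Sakai's null quadrature domains \cite{Sak81}. Moving a pole toward the boundary is the idea behind the method of singular solutions \cite{Isa88}. The relation we obtain is that of \cite{RX26} in the case of two sectors; an analogue for convex cones in $\RR^3$ appears in \cite{BP21}.

Section~\ref{sec:source} contains the complete proof of the main theorem. Section~\ref{sec:medium}, which is not needed for it, applies the same test functions to penetrable media.

\section{Source Scattering}\label{sec:source}
Fix $k>0$ and a real-valued $\rho\in L^\infty(\RR^2)$ such that $\rho-1$ has compact support. A \textit{source} is a compactly supported, possibly complex-valued, function $f\in L^2(\RR^2)$. It generates the field $\usc\in H^1_{\text{loc}}(\RR^2)$ determined by
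\begin{equation}\label{eq:source}
	\Delta\usc+k^2\rho\,\usc=f\quad\text{in $\RR^2$},\qquad
	\lim_{r\to\infty}r^{1/2}(\partial_r\usc-ik\usc)=0,
\end{equation}
where the limit is uniform in the direction. The far-field pattern $u_\infty$ is defined by $\usc=r^{-1/2}e^{ikr}\big(u_\infty(\theta)+O(r^{-1})\big)$, and $f$ \textit{radiates} if $u_\infty\not\equiv0$.

We identify $x\in\RR^2$ with $z=x_1+ix_2=re^{i\theta}$ and write $dx$ for area measure. The disc of radius $R$ about the origin is $B_R$, and
\[
	\Cor_{\theta',\theta'',R}:=\{re^{i\theta}:\ 0<r<R,\ \theta'<\theta<\theta''\},\qquad 0<\theta''-\theta'<2\pi .
\]
The next two definitions follow \cite{RX26}.

\begin{dfn}
	The \textit{total support} of $f$ is $\Sigma:=\RR^2\setminus G$, where $G$ is the unbounded component of $\RR^2\setminus\Supp f$. Its interior is written $\Sigma^\circ$.
\end{dfn}

\begin{dfn}\label{dfn:corner}
	Suppose that, after a rigid motion, $\Sigma^\circ\cap B_R=\Cor:=\Cor_{\theta_0,\theta_n,R}$. Then $\Cor$ is an \textit{$n$-sector corner} of $f$, with \textit{essential limits} $p_1,\dots,p_n$, if there are angles $\theta_0<\theta_1<\dots<\theta_n$ and constants $C_j,\alpha_j>0$ such that
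	\begin{equation}\label{eq:holder}
		|f(x)-p_j|\le C_j|x|^{\alpha_j}\quad\text{a.e. in }\Cor_{\theta_{j-1},\theta_j,R},\qquad j=1,\dots,n.
	\end{equation}
	Put $\omega_j:=\theta_j-\theta_{j-1}$ and $\omega:=\theta_n-\theta_0\in(0,2\pi)$. For $n=1$, the corner is \textit{admissible} if $\omega\ne\pi$ and $p_1\neq0$. For $n=2$, it is \textit{admissible} in the following cases:
	\begin{enumerate}[(i)]
		\item\label{cs:flat} $\omega=\pi$ and $p_1\neq p_2$;
		\item\label{cs:nonflat} $\omega\ne\pi$, and $p_j\sin\omega_j\neq0$ for at least one $j\in\{1,2\}$.
	\end{enumerate}
\end{dfn}

\begin{rem}
	In \cite{RX26}, case~\ref{cs:nonflat} is listed as three alternatives: $\omega_1=\pi$ and $p_2\ne0$; $\omega_2=\pi$ and $p_1\neq0$; or $\omega_1,\omega_2\ne\pi$ and $(p_1,p_2)\neq(0,0)$. This is the same condition, since $\sin\omega_j=0$ exactly when $\omega_j=\pi$, which happens for at most one $j$.
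\end{rem}

We use three textbook facts about functions on open subsets of $\RR^2$.
\begin{itemize}
	\item \textit{Interior regularity} \cite[Chapters 4, 7 and 8]{GT}. If $u\in H^1_{\text{loc}}$ and $\Delta u\in L^2_{\text{loc}}$, then $u\in H^2_{\text{loc}}$, and so $u$ is continuous. If moreover $\Delta u\in L^\infty_{\text{loc}}$, then $u\in C^1$.
	\item \textit{Rellich's lemma} \cite[Chapter 3]{CC14}. An outgoing solution of $\Delta u+k^2u=0$ outside a disc vanishes there if its far-field pattern is zero.
	\item \textit{Unique continuation} \cite[Section 17.2]{Hor}. If $u\in H^2_{\text{loc}}$ satisfies $|\Delta u|\le C|u|$ a.e.\ in a connected open set and vanishes on a nonempty open subset, then $u\equiv0$.
\end{itemize}
As in \cite{RX26}, the last two serve only to pass from the far field to the corner.

\subsection{Main Results}
The case $n=2$ of the following statement is \cite[Theorem 1]{RX26}, and the case $n=1$ is \cite[Corollary 1]{RX26}.

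\begin{thm}[Ruff--Xiao]\label{thm:main}
	If the source $f$ has an admissible $1$- or $2$-sector corner, then $u_\infty\not\equiv0$ for every wavenumber $k$ and every background $\rho$ as above.
\end{thm}

The theorem follows from a local statement, which contains \cite[Proposition 1]{RX26}. It allows any bounded angular profile and requires no rate of convergence.

\begin{prp}\label{prp:local}
	Let $\Cor=\Cor_{\theta_0,\theta_0+\omega,R}$ and $\rho,f\in L^\infty(\Cor)$, and let $u\in H^1(\Cor)$ satisfy
	\begin{equation}\label{eq:local}
		(\Delta+k^2\rho)u=f\quad\text{in $\Cor$},\qquad u=\partial_\nu u=0\quad\text{on $\partial\Cor\cap B_R$}.
	\end{equation}
	If $f(re^{i\theta})\to p(\theta)$ as $r\to0$ for a.e.\ $\theta$, then
	\begin{equation}\label{eq:moment}
		\int_{\theta_0}^{\theta_0+\omega}p(\theta)\,e^{\pm2i\theta}\,d\theta=0\qquad\text{for both signs}.
	\end{equation}
	In particular, $\Cor$ cannot be an admissible $1$- or $2$-sector corner of $f$.
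\end{prp}

Problem \eqref{eq:local} has its usual weak meaning: $u$ has zero trace on the two sides, and $\int_\Cor(-\nabla u\cdot\nabla\varphi+k^2\rho u\varphi)\,dx=\int_\Cor f\varphi\,dx$ for all $\varphi\in C_c^\infty(B_R)$. Equivalently, when $u$, $f$ and $\rho$ are extended by zero, $u$ belongs to $H^1(B_R)$ and solves the equation in all of $B_R$. We fix bounded representatives of $f$ and $\rho$. At an $n$-sector corner we choose $f$ so that \eqref{eq:holder} holds everywhere; then $p=p_j$ on $(\theta_{j-1},\theta_j)$.

\subsection{Proof of Proposition~\ref{prp:local}}\label{sec:proof}
\begin{proof}
	A rotation only multiplies the integrals in \eqref{eq:moment} by nonzero constants, so we may take $\theta_0=-\omega/2$. The closed infinite sector $W:=\{re^{i\theta}:r\ge0,\ |\theta|\le\omega/2\}$ then contains no negative real number.

	Extend $u$, $f$ and $\rho$ by zero, so that $\Delta u=f-k^2\rho u$ in $B_R$. By interior regularity $u$ is continuous in $B_R$, so $\Delta u$ is locally bounded and $u\in C^1(B_R)$. Since $u$ vanishes outside $W$, we have $u(0)=0$. Take $\chi\in C_c^\infty(B_R)$ equal to $1$ near $0$, and set
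	\begin{equation}\label{eq:g}
		g:=\Delta(\chi u)=\chi\,(f-k^2\rho u)+2\nabla\chi\cdot\nabla u+u\,\Delta\chi .
	\end{equation}
	Then $g$ is bounded and vanishes outside $W$. Because $u(0)=0$, we also have $g(tz)\to p(\theta)$ as $t\to0^+$ for a.e.\ $z=re^{i\theta}\in W$.

	For $t>0$, the function $(z+t)^{-3}$ is harmonic in a neighborhood of the compact support of $\chi u$. Integrating by parts and then replacing $z$ by $tz$, we get
	\begin{equation}\label{eq:key}
		0=t\int_W\frac{g(z)}{(z+t)^3}\,dx=\int_W\frac{g(tz)}{(z+1)^3}\,dx .
	\end{equation}
	Since $(z+1)^{-3}$ is integrable over $W$, dominated convergence as $t\to0^+$ gives
	\[
		0=\int_{-\omega/2}^{\omega/2}p(\theta)\int_0^\infty\frac{r\,dr}{(1+re^{i\theta})^3}\,d\theta
		=\frac12\int_{-\omega/2}^{\omega/2}p(\theta)\,e^{-2i\theta}\,d\theta ,
	\]
	where we used the antiderivative $\frac12r^2(1+re^{i\theta})^{-2}$. Testing with $(\bar z+t)^{-3}$ gives the other sign. This proves \eqref{eq:moment}.

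	For the last assertion, note that $\int_{\theta_{j-1}}^{\theta_j}e^{\pm2i\theta}d\theta=e^{\pm i(\theta_{j-1}+\theta_j)}\sin\omega_j$. With one sector, \eqref{eq:moment} thus says $p_1\sin\omega=0$, which excludes admissibility. With two sectors it says
	\begin{equation}\label{eq:two}
		p_1\sin\omega_1+e^{\pm i\omega}\,p_2\sin\omega_2=0 .
	\end{equation}
	If $\omega=\pi$, then $\sin\omega_1=\sin\omega_2>0$, and so $p_1=p_2$. If $\omega\ne\pi$, then $e^{i\omega}\neq e^{-i\omega}$, and so $p_1\sin\omega_1=p_2\sin\omega_2=0$. In neither case is the corner admissible.
\end{proof}

The two-term form \eqref{eq:two}, which avoids a determinant computation, appears in the medium scattering part of \cite{RX26}.

\begin{rem}
	The local problem imposes no condition on $p$ beyond \eqref{eq:moment}. Given a bounded $p$ satisfying \eqref{eq:moment}, let $\phi(\theta):=\frac12\int_{\theta_0}^\theta p(s)\sin(2\theta-2s)\,ds$. Then $\phi''+4\phi=p$, and $\phi=\phi'=0$ at both $\theta_0$ and $\theta_0+\omega$. Hence $u=r^2\phi(\theta)$ solves \eqref{eq:local} with $f=p(\theta)+k^2\rho u$.
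\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
	Suppose that $u_\infty\equiv0$. By Rellich's lemma, $\usc$ vanishes outside a large disc, and by unique continuation it vanishes in $G$. Since $\usc\in H^2_{\text{loc}}(\RR^2)$ is continuous, it vanishes on $\overline G=\RR^2\setminus\Sigma^\circ$, and in particular on $B_R\setminus\Cor$. Its Cauchy data on the sides of $\Cor$ are therefore zero, so it satisfies \eqref{eq:local}. By \eqref{eq:holder}, $f$ is bounded in $\Cor$. Proposition~\ref{prp:local} now shows that $\Cor$ is not admissible, a contradiction.
\end{proof}

\section{Medium Scattering}\label{sec:medium}
Let $\uin\not\equiv0$ solve $\Delta\uin+k^2\uin=0$ in $\RR^2$. The field scattered by the medium $\rho$ is the solution $\usc$ of \eqref{eq:source} with
\begin{equation}\label{eq:induced}
	f=-k^2(\rho-1)\uin ,
\end{equation}
and the medium \textit{scatters} $\uin$ if this source radiates. By a corner of the medium we mean a corner of the contrast $\rho-1$. In this section $p_1,p_2\in\RR$ are the essential limits of the contrast, and $p(\theta)$ is the associated step function.

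\begin{dfn}[\cite{RX26}]\label{dfn:deg}
	A $2$-sector corner is \textit{degenerate} in each of these cases:
	\begin{enumerate}[(a)]
		\item\label{dg:a} $\omega\neq\pi$ and $p_1=p_2\ne0$;
		\item\label{dg:b} $\omega=\pi$ and $p_1\ne p_2$;
		\item\label{dg:c} $\omega_{3-j}=\pi$ and $p_j\neq0$ for some $j\in\{1,2\}$.
	\end{enumerate}
\end{dfn}
Comparison with Definition~\ref{dfn:corner} shows that degenerate corners are admissible.

\subsection{Main Results}
The two parts of the next theorem are \cite[Theorems 3 and 4]{RX26}.

\begin{thm}[Ruff--Xiao]\label{thm:medium}
	Let $\Cor$ be an admissible $2$-sector corner of a medium. The medium scatters $\uin$ whenever $\uin(0)\neq0$. If $\Cor$ is degenerate, it scatters every $\uin\not\equiv0$.
\end{thm}

Waves that vanish at the tip are handled by the following local result, which contains \cite[Proposition 4]{RX26}. Recall that the leading Taylor term of a solution of the Helmholtz equation is a harmonic polynomial. For integers $m\ge1$, put
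\[
	P_m:=\frac1m\big(p_1\sin(m\omega_1)+e^{-im\omega}p_2\sin(m\omega_2)\big),\qquad \gamma:=\frac{\theta_0+\theta_1}2 .
\]

\begin{prp}\label{prp:medium}
	Let $\Cor$ be a $2$-sector corner of a medium, and let $u,v\in H^1(\Cor)$ solve $\Delta u+k^2\rho u=0$ and $\Delta v+k^2v=0$ in $\Cor$, with equal Cauchy data on $\partial\Cor\cap B_R$. Suppose that $v$ extends as a solution to a neighborhood of $0$, with leading Taylor term $r^N(a_1e^{iN\theta}+a_2e^{-iN\theta})\not\equiv0$, where $N\geq1$. Then
	\begin{equation}\label{eq:compat}
		|P_1|=|P_{N+1}|,\qquad a_1P_1+a_2e^{-2iN\gamma}P_{N+1}=0,
	\end{equation}
	and $\Cor$ is not degenerate. If $\Cor$ is admissible, then also $|a_1|=|a_2|$ and $p_1\ne p_2$.
\end{prp}

\begin{rem}
	The convex hull uniqueness theorems \cite[Theorems 2 and 5]{RX26} are obtained there by applying such local statements at an exposed vertex. We do not repeat those deductions.
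\end{rem}

\subsection{Proofs of the main results for medium scattering}
\begin{proof}[Proof of Theorem~\ref{thm:medium}]
	Since $\uin$ is real-analytic and nontrivial, the source \eqref{eq:induced} has the same support as $\rho-1$. If $\uin(0)\ne0$, it has an admissible corner with limits $-k^2\uin(0)p_j$, and Theorem~\ref{thm:main} applies. Now suppose that $\uin(0)=0$ and $u_\infty\equiv0$. As in the proof of Theorem~\ref{thm:main}, $\usc$ has zero Cauchy data on the sides of $\Cor$. Proposition~\ref{prp:medium}, applied to $u=\uin+\usc$ and $v=\uin$, shows that $\Cor$ is not degenerate.
\end{proof}

Proposition~\ref{prp:medium} rests on a higher-order form of \eqref{eq:moment}. The one new ingredient is a decay bound at the tip. A sharper bound is proved by compactness in \cite[Section 2]{SS25}; the one needed here follows from the Cauchy kernel.

\begin{lem}\label{lem:higher}
	Let $\rho\in L^\infty(\Cor)$, let $u\in H^1(\Cor)$ satisfy \eqref{eq:local}, and let $N\ge0$ be an integer. If $|f|\le Cr^N$ and $r^{-N}f(re^{i\theta})\to q(\theta)$ as $r\to0$ for a.e.\ $\theta$, then
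	\[
		\int_{\theta_0}^{\theta_0+\omega}q(\theta)\,e^{\pm i(N+2)\theta}\,d\theta=0 .
	\]
\end{lem}

\begin{proof}
	Keep the notation of Section~\ref{sec:proof}, and let $U:=\chi u\in C^1_c(B_R)\cap H^2(\RR^2)$. For $z\in W$ and $t>0$,
	\begin{equation}\label{eq:dist}
		|z+t|\ge\Re\big(e^{-i\theta/2}(z+t)\big)\ge(r+t)\cos(\omega/4)>0 .
	\end{equation}

	We show by induction that $|U|\le Cr^m$ for $m=0,\dots,N+1$. The case $m=0$ is clear. If the bound holds for some $m\le N$, then $|g|\le Cr^m$, because $g$ is bounded and equals $f-k^2\rho U$ near $0$. The function $F_t:=(z+t)^{-m}\partial_zU$, set to zero outside $W$, is compactly supported in $B_R$. By \eqref{eq:dist},
	\[
		\partial_{\bar z}F_t=\tfrac14(z+t)^{-m}g
	\]
	is bounded uniformly in $t$. Hence so is $F_t=(\pi z)^{-1}*\partial_{\bar z}F_t$. Letting $t\to0^+$ gives $|\partial_zU|\le Cr^m$. The same argument applies to $\overline U$, so $|\nabla U|\le Cr^m$. Since $U(0)=0$, integration along rays gives $|U|\le Cr^{m+1}$.

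	It follows that $t^{-N}g(tz)$ is bounded by $Cr^N$ and tends to $r^Nq(\theta)$ a.e.\ in $W$. As in \eqref{eq:key}, dominated convergence yields
	\[
		0=t\int_W\frac{g(z)\,dx}{(z+t)^{N+3}}=\int_W\frac{t^{-N}g(tz)}{(z+1)^{N+3}}\,dx
		\ \longrightarrow\ \int_{-\omega/2}^{\omega/2}q(\theta)\int_0^\infty\frac{r^{N+1}\,dr}{(1+re^{i\theta})^{N+3}}\,d\theta .
	\]
	The inner integrand has the antiderivative $\frac1{N+2}\,r^{N+2}(1+re^{i\theta})^{-N-2}$, so the inner integral equals $e^{-i(N+2)\theta}/(N+2)$. The conjugate test function gives the other sign.
\end{proof}

The remaining algebra is essentially that of \cite{RX26}.

\begin{proof}[Proof of Proposition~\ref{prp:medium}]
	After decreasing $R$, we may apply Lemma~\ref{lem:higher} to $u-v$, with $f=-k^2(\rho-1)v$ and $q=-k^2p(\theta)(a_1e^{iN\theta}+a_2e^{-iN\theta})$. Set
	\[
		M_m:=\int_{\theta_0}^{\theta_2}p(\theta)\,e^{-2im\theta}\,d\theta=e^{-2im\gamma}P_m .
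	\]
	Since $p$ is real, the lemma gives
	\[
		a_1M_1+a_2M_{N+1}=0,\qquad a_1\overline{M_{N+1}}+a_2\overline{M_1}=0 .
	\]
	As $(a_1,a_2)\neq(0,0)$, the determinant $|M_1|^2-|M_{N+1}|^2$ is zero. This proves \eqref{eq:compat}.

	Suppose that $\Cor$ is degenerate. Let $(c,\sigma)$ be $(p_1,\omega)$, $(p_1-p_2,\omega_1)$ or $(p_j,\omega_j)$ in case \ref{dg:a}, \ref{dg:b} or \ref{dg:c} of Definition~\ref{dfn:deg}, respectively. Then $c\sin\sigma\ne0$. Since $e^{-2im\theta}$ has zero integral over any interval of length $\pi$, in each case $|M_m|=|c\sin(m\sigma)|/m$ for all $m\geq1$. As $e^{2i\sigma}\neq1$ and $N\ge1$,
	\[
		\frac{|M_{N+1}|}{|M_1|}=\frac{|\sin((N+1)\sigma)|}{(N+1)|\sin\sigma|}=\frac1{N+1}\Big|\sum_{l=0}^Ne^{2il\sigma}\Big|<1,
	\]
	which contradicts \eqref{eq:compat}.

	Finally, let $\Cor$ be admissible. If $M_1$ were zero, then \eqref{eq:two} would hold for both signs because $p$ is real, and we saw that this excludes admissibility. Thus $|M_{N+1}|=|M_1|\ne0$, and $a_1M_1+a_2M_{N+1}=0$ gives $|a_1|=|a_2|$. An admissible corner with $p_1=p_2$ is degenerate of type~\ref{dg:a}, so $p_1\neq p_2$.
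\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber65} L.~Bers. An approximation theorem. \emph{J. Analyse Math.}, 14:1--4, 1965.

\bibitem{Bla18} E.~Bl{\aa}sten. Nonradiating sources and transmission eigenfunctions vanish at corners and edges. \emph{SIAM J. Math. Anal.}, 50(6):6255--6270, 2018.

\bibitem{BPS14} E.~Bl{\aa}sten, L.~P\"aiv\"arinta, and J.~Sylvester. Corners always scatter. \emph{Comm. Math. Phys.}, 331(2):725--753, 2014.

\bibitem{BP21} E.~Bl{\aa}sten and V.~Pohjola. Cones with convoluted geometry that always scatter or radiate. arXiv:2110.06044, 2021.

\bibitem{CC14} F.~Cakoni and D.~Colton. \emph{A Qualitative Approach to Inverse Scattering Theory}. Springer, 2014.

\bibitem{CV23} F.~Cakoni and M.~S. Vogelius. Singularities almost always scatter: regularity results for non-scattering inhomogeneities. \emph{Comm. Pure Appl. Math.}, 76:4022--4047, 2023.

\bibitem{EH18} J.~Elschner and G.~Hu. Acoustic scattering from corners, edges and circular cones. \emph{Arch. Ration. Mech. Anal.}, 228:653--690, 2018.

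\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{HL20} G.~Hu and J.~Li. Inverse source problems in an inhomogeneous medium with a single far-field pattern. \emph{SIAM J. Math. Anal.}, 52:5213--5231, 2020.

\bibitem{Ike99} M.~Ikehata. Reconstruction of a source domain from the Cauchy data. \emph{Inverse Problems}, 15:637--645, 1999.

\bibitem{Isa88} V.~Isakov. On uniqueness of recovery of a discontinuous conductivity coefficient. \emph{Comm. Pure Appl. Math.}, 41:865--877, 1988.

\bibitem{PSV17} L.~P\"aiv\"arinta, M.~Salo, and E.~V. Vesalainen. Strictly convex corners scatter. \emph{Rev. Mat. Iberoam.}, 33:1369--1396, 2017.

\bibitem{RX26} H.~Ruff and J.~Xiao. Split corners in scattering and inverse scattering. arXiv:2607.09027, 2026.

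\bibitem{Sak81} M.~Sakai. Null quadrature domains. \emph{J. Analyse Math.}, 40:144--154, 1981.

\bibitem{SS21} M.~Salo and H.~Shahgholian. Free boundary methods and non-scattering phenomena. \emph{Res. Math. Sci.}, 8:58, 2021.

\bibitem{SS25} M.~Salo and H.~Shahgholian. A free boundary approach to non-scattering obstacles with vanishing contrast. arXiv:2506.22328, 2025.

\bibitem{Xia22} J.~Xiao. A new type of CGO solutions and its applications in corner scattering. \emph{Inverse Problems}, 38:034001, 2022.

\end{thebibliography}
\end{document}
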